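\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cK}{\mathcal K}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Gin}{\Gamma_{\mathrm{in}}}
\newcommand{\Gout}{\Gamma_{\mathrm{out}}}
\newcommand{\rs}{r^{\mathrm{sorp}}}
\newcommand{\rc}{r^{\mathrm{ch}}}
\newcommand{\Avel}{$(\mathrm A^{\mathrm{vel}})$}
\newcommand{\Asorp}{$(\mathrm A^{\mathrm{sorp}})$}
\newcommand{\AP}{$(\mathrm A^{\mathrm{ch}}_{\mathrm P})$}
\newcommand{\AN}{$(\mathrm A^{\mathrm{ch}}_{\mathrm N})$}
\newcommand{\AS}{$(\mathrm A^{\mathrm{ch}}_{\mathrm S})$}

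\title[Global Strong Solutions for Heterogeneous Catalysis]
{A Short Proof of Global Strong Solvability\\ for Heterogeneous Catalysis Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{0.4\baselineskip}
\setlength{\parindent}{0pt}

\begin{abstract}
Bothe, K\"ohne, Maier and Saal proved that an advection-diffusion-sorption-reaction system in a cylindrical pore has a unique global strong $L^2$-solution if the surface reactions have a triangular structure. We give a short proof of their theorem. One Lyapunov polynomial and one application of Gronwall's lemma provide the a priori estimate, and Schaefer's theorem then yields a solution on any finite time interval. The linear theory takes place in Hilbert spaces. No duality argument, $L^\infty$-bound or continuation of local solutions is needed. As a by-product, the data may be unbounded and the sorption rates need only be Lipschitz continuous with linear bounds.
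\end{abstract}
\maketitle

\section*{Introduction}

In heterogeneous catalysis a fluid carries chemical species to a solid wall, where they adsorb, react and desorb again. We study the model of \cite{BKMS} for a single pore. Let $A\subset\R^2$ be a bounded, simply connected $C^2$-domain and let $\Om=A\times(-h,h)$. The three \emph{faces} of $\Om$ are the inlet $\Gin=A\times\{-h\}$, the outlet $\Gout=A\times\{h\}$ and the catalytic wall $\Si=\pa A\times(-h,h)$. The bulk concentrations $c_i$ and the surface concentrations $v_i$, $i=1,\dots,N$, obey
\begin{equation}\label{eq:cat}
\left\{\begin{aligned}
\pa_tc_i+u\cdot\nabla c_i-d_i\Delta c_i&=0&&\text{in }(0,T)\times\Om,\\
\pa_tv_i-\delta_i\Delta_\Si v_i&=\rs_i(c_i,v_i)+\rc_i(v)&&\text{on }(0,T)\times\Si,\\
(u\cdot\nu)c_i-d_i\pa_\nu c_i&=g_i&&\text{on }(0,T)\times\Gin,\\
-d_i\pa_\nu c_i&=\rs_i(c_i,v_i)&&\text{on }(0,T)\times\Si,\\
\pa_\nu c_i&=0&&\text{on }(0,T)\times\Gout,\\
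\pa_{\nu_\Si}v_i&=0&&\text{on }(0,T)\times\pa\Si,\\
c_i(0)=c_{0,i},\quad v_i(0)&=v_{0,i}.
\end{aligned}\right.
\end{equation}
Here $d_i,\delta_i>0$ are constants, and $\nu$, $\nu_\Si$ are the outer normals of $\Om$ and $\Si$. The velocity $u$ is given.

\Avel\ We have $u\in H^1(0,T;L^2(\Om)^3)\cap L^2(0,T;H^2(\Om)^3)$ and $\operatorname{div}u=0$. Moreover, $u\cdot\nu\le0$ on $\Gin$, $u\cdot\nu=0$ on $\Si$ and $u\cdot\nu\ge0$ on $\Gout$.

\subsection*{Examples for sorption and reaction rates}
Common sorption rates are Henry's law $k^{\rm ad}c_i-k^{\rm de}v_i$ and truncated forms of Langmuir's law $k^{\rm ad}c_i(1-v_i/v_\infty)-k^{\rm de}v_i$. The model reaction is $A_1+A_2\rightleftharpoons A_3$, with
\begin{equation}\label{eq:example}
\rc(v)=(k^+v_1v_2-k^-v_3)\,(-1,-1,1).
\end{equation}
Its first two components, and the sum of the first and the third, are bounded above by linear functions. This is an instance of the triangular structure assumed below.

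For triangular reaction-diffusion systems in a domain, global existence is classically proved by duality \cite{HMP,Mor,Pie}. Bothe, K\"ohne, Maier and Saal \cite{BKMS} carried this method over to \eqref{eq:cat}. They establish maximal $L^p$-regularity on the cylinder, construct local solutions, pass from $L^q$- to $L^\infty$-bounds by comparison and duality, and return to $H^1$-bounds in order to continue the solution. Later work on bulk-surface systems in smooth domains \cite{MT,AB,YT} admits more general nonlinearities, and it also relies on duality and $L^\infty$-bounds.

A second classical tool is a polynomial Lyapunov function. It goes back to Malham and Xin \cite{MX} and Kouachi \cite{Kou}, and was extended to many components in \cite{AK}. Morgan and Tang \cite{MT} and Fitzgibbon, Morgan, Tang and Yin \cite{FMTY} showed that triangular structure always provides such a function, namely a weighted sum of all monomials of degree $p$. These are the closest precedents for our estimate. In \cite{MT} the polynomial is used in the bulk, while the surface is treated by duality.

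We take over the idea of a polynomial Lyapunov function and use it on the surface only. Three observations then make the proof short.
\begin{enumerate}
\item After a linear change of variables, the polynomial $|w|^p+K\sum_iw_i^p$ suffices. The verification is a compactness argument on the unit sphere.
\item Since $\Si$ is two-dimensional, an $L^p$-estimate for $v$ needs only the $L^2$-norm of $c|_\Si$. The ordinary energy inequality in the bulk controls this norm.
\item A strong $L^2$-solution requires only $\rc(v)\in L^2$, so one finite $p$ is enough. The coupling and advection terms are compact perturbations, and Schaefer's theorem applies on the whole interval $(0,T)$.
\end{enumerate}
No result of the papers named above is used in the proof. The textbook facts on which it rests are listed in Section~\ref{sec:not}.

\section{Main Results}\label{sec:main}

Inequalities between vectors are meant componentwise. We impose the following conditions.

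\Asorp\ Each $\rs_i:\R^2\to\R$ is Lipschitz continuous, and there is $k>0$ such that $-kb\le\rs_i(a,b)\le ka$ for all $a,b\ge0$.

\AP\ We have $\rc\in C^1([0,\infty)^N,\R^N)$ and $|(\rc)'(y)|\le C(1+|y|^{\gamma-1})$ for some $\gamma\ge1$.

\AN\ If $y\ge0$ and $y_i=0$, then $\rc_i(y)\ge0$.

\AS\ There is a lower triangular matrix $Q\in\R^{N\times N}$ with positive diagonal entries such that $Q\rc(y)\le C(1+|y|)(1,\dots,1)$ for all $y\ge0$.

As in \cite{BKMS}, we extend $\rc$ to $\R^N$ by $\rc(y):=\rc(y^+)$, where $y_i^+=\max\{y_i,0\}$. Then
\begin{equation}\label{eq:lip}
|\rc(y)-\rc(\tilde y)|\le C(1+|y|+|\tilde y|)^{\gamma-1}|y-\tilde y|\qquad(y,\tilde y\in\R^N).
\end{equation}

\begin{theorem}[Global existence]\label{thm:main}
Let $0<T<\infty$ and assume \Avel, \Asorp, \AP, \AN\ and \AS. Let
\[
g_i\in H^{1/4}(0,T;L^2(\Gin))\cap L^2(0,T;H^{1/2}(\Gin)),\qquad c_{0,i}\in H^1(\Om),\qquad v_{0,i}\in H^1(\Si)
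\]
satisfy $g_i\le0$, $c_{0,i}\ge0$ and $v_{0,i}\ge0$. Then \eqref{eq:cat} has exactly one solution with
\[
c_i\in H^1(0,T;L^2(\Om))\cap L^2(0,T;H^2(\Om)),\qquad v_i\in H^1(0,T;L^2(\Si))\cap L^2(0,T;H^2(\Si)),
\]
and this solution is nonnegative.
\end{theorem}

\begin{remark}
For data given on $(0,\infty)$, the solutions on different intervals $(0,T)$ agree by uniqueness. They therefore form a global solution, which extends every local one. Thus Theorem~\ref{thm:main} contains the global existence theorem \cite[Theorem~1.2]{BKMS}, including its local part. That theorem assumes in addition that $g_i,c_{0,i},v_{0,i}$ are bounded and continuous, and that $\rs_i$ is monotone in each variable and has bounded continuous first and second derivatives. The separate local $L^p$-result of \cite{BKMS} for $p\ne2$ is neither used nor reproved here.
\end{remark}

\section{Notation}\label{sec:not}

The time $T$ is fixed throughout. Constants $C$ may depend on $T$, on the data and on the quantities in the assumptions. For a set $U$ we write $U_T=(0,T)\times U$, and $\|\cdot\|_U$ is the norm of $L^2(U)$. With the arc length $s$ on $\pa A$ as a coordinate, $\Si$ is the flat cylinder $(\R/\ell\mathbb Z)\times(-h,h)$, and $\Delta_\Si=\pa_s^2+\pa_3^2$.

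\subsection{Maximal Regularity Spaces}
For $U\in\{\Om,\Si\}$ and a face $\Gamma$ put
\[
\E(U)=H^1(0,T;L^2(U))\cap L^2(0,T;H^2(U)),\qquad
\G(\Gamma)=H^{1/4}(0,T;L^2(\Gamma))\cap L^2(0,T;H^{1/2}(\Gamma)),
\]
and let $\E=\E(\Om)^N\times\E(\Si)^N$. These are Hilbert spaces. We use the norm
\begin{equation}\label{eq:G}
\|g\|_{\G(\Gamma)}^2=\|g\|_{\Gamma_T}^2+\int_0^T\!\!\!\int_0^T\frac{\|g(t)-g(t')\|_\Gamma^2}{|t-t'|^{3/2}}\,dt'\,dt
+\int_0^T\!\!\!\int_\Gamma\!\int_\Gamma\frac{|g(t,x)-g(t,x')|^2}{|x-x'|^3}\,dx'\,dx\,dt.
\end{equation}

\subsection{Standard Facts}

(F1) \emph{Sobolev and trace theorems} \cite[Chapter~1]{Gri}. We have $H^1(\Si)\hookrightarrow L^q(\Si)$ for all $q<\infty$, as well as $H^1(U)\hookrightarrow L^4(U)$ and $H^2(U)\hookrightarrow L^\infty(U)$. The trace maps $H^1(\Om)$ boundedly into $H^{1/2}(\Gamma)\cap L^4(\Gamma)$, and
\begin{equation}\label{eq:trace}
\|z\|_{\pa\Om}^2\le C\|z\|_\Om\|z\|_{H^1(\Om)}\le\eps\|\nabla z\|_\Om^2+C_\eps\|z\|_\Om^2\qquad(\eps>0).
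\end{equation}

(F2) \emph{Embeddings} \cite{LM,Sim}. The space $\E(U)$ embeds continuously into $C([0,T];H^1(U))$ and into $H^{1/2}(0,T;H^1(U))$. By the Aubin--Lions lemma it embeds compactly into $L^2(0,T;H^1(U))$. By interpolation, it therefore embeds compactly into $H^{1/4}(0,T;H^1(U))$.

(F3) \emph{Self-adjoint evolution equations} \cite{LM}. Let $B\ge0$ be self-adjoint in a Hilbert space $X$. For $f\in L^2(0,T;X)$ and $z_0\in D(B^{1/2})$, the problem $z'+Bz=f$, $z(0)=z_0$ has a unique solution in $H^1(0,T;X)\cap L^2(0,T;D(B))$. It depends boundedly on $(f,z_0)$.

(F4) \emph{Elliptic regularity near a $C^2$-boundary} \cite[Theorem~4.18]{McL}. Let $z\in H^1(\Om')$ be a weak solution of $-\Delta z=f\in L^2(\Om')$, $\pa_\nu z=g$ in a bounded Lipschitz domain $\Om'$. Let $O_1\Subset O_2$ be bounded open sets such that $S=\pa\Om'\cap O_2$ is of class $C^2$ and $g\in H^{1/2}(S)$. Then $z\in H^2(\Om'\cap O_1)$, with norm at most $C(\|z\|_{H^1(\Om')}+\|f\|_{\Om'}+\|g\|_{H^{1/2}(S)})$.

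(F5) \emph{Schaefer's theorem} \cite[Theorem~11.3]{GT}. A continuous compact map $\Phi$ of a Banach space into itself has a fixed point if the solutions of $X=\sigma\Phi(X)$, $0\le\sigma\le1$, form a bounded set.

\section{Linear Equations}

The following result on the heat equation is all the linear solvability theory we need.

\begin{proposition}\label{prop:lin}
Let $d>0$.
\begin{enumerate}
\item[a)] For $f\in L^2(\Si_T)$ and $v_0\in H^1(\Si)$ there is a unique $v\in\E(\Si)$ with
\[
\pa_tv-d\Delta_\Si v=f,\qquad\pa_{\nu_\Si}v=0,\qquad v(0)=v_0.
\]
\item[b)] For $f\in L^2(\Om_T)$, $c_0\in H^1(\Om)$ and $g$ belonging to $\G(\Gamma)$ on each face $\Gamma$, there is a unique $c\in\E(\Om)$ with
\[
\pa_tc-d\Delta c=f,\qquad d\pa_\nu c=g,\qquad c(0)=c_0.
\]
\end{enumerate}
In both cases the solution depends linearly and boundedly on the data.
\end{proposition}

\emph{Plan of the proof:} The edges of $\Om$ matter only for the stationary problem. We remove them by reflection, as is done for the parabolic problem in \cite[Section~3.2]{BKMS}. Time regularity then follows from the classical Fourier transform argument, cf.\ \cite[Chapter~4]{LM}.

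\subsection{Regularity of the Laplacian}

\begin{lemma}\label{lem:ell}
Let $f\in L^2(\Om)$, and let $g$ belong to $H^{1/2}(\Gamma)$ on each face $\Gamma$. If $z\in H^1(\Om)$ satisfies
\begin{equation}\label{eq:weak}
\int_\Om\nabla z\cdot\nabla\phi=\int_\Om f\phi+\int_{\pa\Om}g\phi\qquad(\phi\in H^1(\Om)),
\end{equation}
then $z\in H^2(\Om)$ and $\|z\|_{H^2(\Om)}\le C\big(\|z\|_{H^1(\Om)}+\|f\|_\Om+\sum_\Gamma\|g\|_{H^{1/2}(\Gamma)}\big)$.
\end{lemma}

\begin{proof}
Extend $g|_{\Gin}$ and $g|_{\Gout}$ to $H^{1/2}$-functions on the planes $x_3=\mp h$. The trace theorem for a half-space and a cut-off in $x_3$ give $\zeta\in H^2(\R^3)$ with $\pa_\nu\zeta=g$ on $\Gin\cup\Gout$ and with norm controlled by that of $g$. Since $\nu$ is $C^1$ on $\Si$, we have $\pa_\nu\zeta\in H^{1/2}(\Si)$. After subtracting $\zeta$ from $z$, we may thus assume that $g=0$ on $\Gin\cup\Gout$.

Reflect $z$, $f$ and $g|_\Si$ evenly across $x_3=\pm h$. Even reflection is bounded in $L^2$, $H^{1/2}$ and $H^1$. Adding the identities \eqref{eq:weak} for the three copies of $\Om$, we obtain \eqref{eq:weak} on $\Om'=A\times(-3h,3h)$. The boundary of $\Om'$ is $C^2$ near $\overline\Om$, so (F4) gives the claim.
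\end{proof}

\subsection{Inhomogeneous Neumann Boundary Conditions}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
The Neumann Laplacian on $U\in\{\Om,\Si\}$ is self-adjoint with form domain $H^1(U)$. Its domain embeds into $H^2(U)$. For $\Om$ this is Lemma~\ref{lem:ell}, and for $\Si$ it follows by expanding in a Fourier series in $s$ and a cosine series in $x_3$. Hence (F3) proves a), the case $g=0$ of b), and uniqueness in b).

Extend a general $g$ to $t\in\R$ by reflection and cut-off, and let $\hat g(\tau)$ be its Fourier transform in time. Put $\lambda=1+i\tau$. By the Lax--Milgram lemma there is a unique $Z=Z(\tau)\in H^1(\Om;\mathbb C)$ with
\[
\lambda\int_\Om Z\bar\phi+d\int_\Om\nabla Z\cdot\nabla\bar\phi=\int_{\pa\Om}\hat g(\tau)\bar\phi\qquad(\phi\in H^1(\Om;\mathbb C)).
\]
Let $E^2=|\lambda|\,\|Z\|_\Om^2+\|\nabla Z\|_\Om^2$. Taking $\phi=Z$, considering real and imaginary parts and using \eqref{eq:trace}, we get
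\[
E^2\le C\|\hat g\|_{\pa\Om}\|Z\|_{\pa\Om}\le C|\lambda|^{-1/4}\|\hat g\|_{\pa\Om}\,E.
\]
Hence $|\lambda|\,\|Z\|_\Om+\|Z\|_{H^1(\Om)}\le2|\lambda|^{1/2}E\le C|\lambda|^{1/4}\|\hat g\|_{\pa\Om}$. Lemma~\ref{lem:ell} improves this to
\[
|\lambda|\,\|Z\|_\Om+\|Z\|_{H^2(\Om)}\le C\sum_\Gamma\big(|\lambda|^{1/4}\|\hat g\|_\Gamma+\|\hat g\|_{H^{1/2}(\Gamma)}\big).
\]
By Plancherel's theorem, the inverse Fourier transform $z$ of $Z$ satisfies $\|z\|_{\E(\Om)}\le C\sum_\Gamma\|g\|_{\G(\Gamma)}$. It solves $\pa_tz+z-d\Delta z=0$ and $d\pa_\nu z=g$, and $z(0)\in H^1(\Om)$ by (F2). To obtain $c$, add to $z$ the solution with zero boundary datum, right-hand side $f+z$ and initial value $c_0-z(0)$.
\end{proof}

\subsection{Advection terms}

\begin{lemma}\label{lem:cpt}
The linear operator $\cK(c,v)=\big(u\cdot\nabla c,\ (u\cdot\nu)c|_{\Gin},\ c|_\Si,\ v\big)$ is compact from $\E(\Om)\times\E(\Si)$ to $L^2(\Om_T)\times\G(\Gin)\times\G(\Si)\times\G(\Si)$. The embedding $\E(\Si)\hookrightarrow L^q(\Si_T)$ is compact for every $q<\infty$.
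\end{lemma}

\begin{proof}
The last two components of $\cK$ are compact, because by (F1) they are bounded on $H^{1/4}(0,T;H^1)$, and (F2) applies. The embedding into $L^q(\Si_T)$ is compact for $q=2$ and bounded for every finite $q$, hence compact for every finite $q$.

On $\Gin$ we have $u\cdot\nu=-u_3$. For fixed time, (F1) gives
\[
\|u\cdot\nabla c\|_\Om+\|u_3c\|_{H^{1/2}(\Gin)}\le C\|u\|_{H^2(\Om)}\|c\|_{H^1(\Om)},\qquad
\|ab\|_{\Gin}\le C\|a\|_{H^1(\Om)}\|b\|_{H^1(\Om)}.
\]
Apply the second inequality to both terms of
\[
(u_3c)(t)-(u_3c)(t')=\big(u_3(t)-u_3(t')\big)c(t)+u_3(t')\big(c(t)-c(t')\big).
\]
Since $u\in C([0,T];H^1)$, we arrive at
\begin{equation}\label{eq:adv}
\|u\cdot\nabla c\|_{\Om_T}^2+\|u_3c\|_{\G(\Gin)}^2\le C\int_0^Tm(t)\|c(t)\|_{H^1(\Om)}^2\,dt+C\|c\|_{H^{1/4}(0,T;H^1(\Om))}^2,
\end{equation}
where
\[
m(t)=\|u(t)\|_{H^2}^2+\int_0^T\frac{\|u(t)-u(t')\|_{H^1}^2}{|t-t'|^{3/2}}\,dt'.
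\]
By (F2), $m$ is integrable. Now let $c_n\rightharpoonup0$ in $\E(\Om)$. Again by (F2), $c_n\to0$ in $H^{1/4}(0,T;H^1(\Om))$, and the functions $t\mapsto\|c_n(t)\|_{H^1(\Om)}$ are uniformly bounded and tend to $0$ in measure. By dominated convergence, the right-hand side of \eqref{eq:adv} tends to $0$.
\end{proof}

\section{Nonnegativity and Uniqueness}

Put $R_i(a,b)=\rs_i(a^+,b^+)$. This function is Lipschitz continuous, and $R_i(0,0)=0$. For $\sigma\in[0,1]$ we consider
\begin{equation}\label{eq:sigma}
\left\{\begin{aligned}
\pa_tc_i-d_i\Delta c_i&=-\sigma\,u\cdot\nabla c_i&&\text{in }\Om_T,\\
\pa_tv_i-\delta_i\Delta_\Si v_i&=\sigma\big(R_i(c_i,v_i)+\rc_i(v)\big)&&\text{on }\Si_T,\\
-d_i\pa_\nu c_i&=\sigma\big(g_i-(u\cdot\nu)c_i\big)&&\text{on }(0,T)\times\Gin,\\
-d_i\pa_\nu c_i&=\sigma R_i(c_i,v_i)&&\text{on }\Si_T,\\
\pa_\nu c_i&=0&&\text{on }(0,T)\times\Gout,\\
\pa_{\nu_\Si}v_i&=0&&\text{on }(0,T)\times\pa\Si,\\
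c_i(0)=\sigma c_{0,i},\quad v_i(0)&=\sigma v_{0,i}.
\end{aligned}\right.
\end{equation}
A nonnegative solution for $\sigma=1$ solves \eqref{eq:cat}.

One energy inequality will serve for all estimates in the bulk. Let $(c,v)\in\E$ solve \eqref{eq:sigma}, and test the first equation with $\phi=c_i$ or with $\phi=\min\{c_i,0\}$. In both cases $(u\cdot\nabla c_i)\phi=\frac12\operatorname{div}(u\phi^2)$ and $c_i\phi=\phi^2$. By \Avel, the terms containing $u$ add up to
\[
\frac\sigma2\int_{\pa\Om}(u\cdot\nu)\phi^2-\sigma\int_{\Gin}(u\cdot\nu)\phi^2=\frac\sigma2\int_{\pa\Om}|u\cdot\nu|\,\phi^2\ge0.
\]
Therefore, for almost all $t$,
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\|\phi\|_\Om^2+d_i\|\nabla\phi\|_\Om^2\le-\sigma\int_{\Gin}g_i\phi-\sigma\int_\Si R_i(c_i,v_i)\phi.
\end{equation}

\subsection{Nonnegativity of Concentrations}

\begin{lemma}\label{lem:pos}
Every solution $(c,v)\in\E$ of \eqref{eq:sigma} is nonnegative.
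\end{lemma}

\begin{proof}
Take $\phi=\min\{c_i,0\}$ in \eqref{eq:energy}. We have $g_i\le0$, and $R_i(c_i,v_i)=\rs_i(0,v_i^+)\le0$ wherever $\phi\ne0$. So the right-hand side is nonpositive, and $\phi(0)=0$ gives $\phi=0$.

Next test the surface equation with $\psi=\min\{v_i,0\}$. Wherever $\psi\ne0$, we have $R_i(c_i,v_i)=\rs_i(c_i^+,0)\ge0$ and $\rc_i(v)=\rc_i(v^+)\ge0$. Hence $\frac d{dt}\|\psi\|_\Si^2\le0$, and $\psi=0$.
\end{proof}

\subsection{Uniqueness of Solutions}

\begin{lemma}\label{lem:uni}
Problem \eqref{eq:cat} has at most one solution in $\E$.
\end{lemma}

\begin{proof}
Let $(\bar c,\bar v)$ be the difference of two solutions $(c,v)$ and $(\tilde c,\tilde v)$. By (F1) and (F2), the function $a=(1+|v|+|\tilde v|)^{\gamma-1}$ lies in $L^\infty(0,T;L^4(\Si))$. Test the equations for $(\bar c,\bar v)$ with $(\bar c,\bar v)$, and drop the terms containing $u$ as in \eqref{eq:energy}. With $\mu=\min_i\{d_i,\delta_i\}$, the Lipschitz continuity of $\rs_i$ and \eqref{eq:lip} yield
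\[
\frac12\frac d{dt}\big(\|\bar c\|_\Om^2+\|\bar v\|_\Si^2\big)+\mu\big(\|\nabla\bar c\|_\Om^2+\|\nabla_\Si\bar v\|_\Si^2\big)
\le C\|\bar c\|_\Si^2+C\int_\Si a|\bar v|^2.
\]
The last integral is at most $\|a\|_{L^4(\Si)}\|\bar v\|_{L^4(\Si)}\|\bar v\|_\Si\le C\|\bar v\|_{H^1(\Si)}\|\bar v\|_\Si$. By Young's inequality and \eqref{eq:trace}, the gradients on the right are absorbed by those on the left. Gronwall's lemma gives $(\bar c,\bar v)=0$.
\end{proof}

\section{Global Well-Posedness}

Fix an even integer $p\ge\max\{4,2\gamma\}$ and let $D=\operatorname{diag}(\delta_1,\dots,\delta_N)$. The triangular structure enters only through the next lemma. Its proof combines two familiar devices of linear algebra: adding a large multiple of a semidefinite form, as in Finsler's lemma, and rescaling a triangular matrix towards its diagonal.

\begin{lemma}\label{lem:H}
There are a homogeneous polynomial $H$ of degree $p$ on $\R^N$ and $\kappa>0$ such that
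\begin{align}
H(y)&\ge\kappa|y|^p,&\xi\cdot H''(y)D\xi&\ge\kappa|y|^{p-2}|\xi|^2&&(y,\xi\in\R^N),\label{eq:H1}\\
\nabla H(y)&\ge0,&\nabla H(y)\cdot\rc(y)&\le C(1+|y|)|y|^{p-1}&&(y\ge0).\label{eq:H2}
\end{align}
\end{lemma}

\begin{proof}
{\bfseries Step 1.} Let $P(w)=|w|^p+K\sum_iw_i^p$. On the compact set $S=\{(w,\eta):|w|=|\eta|=1\}$ we have $\eta\cdot P''(w)D\eta=a+Kb$, where
\[
a=p\,\eta\cdot D\eta+p(p-2)(w\cdot\eta)(w\cdot D\eta),\qquad b=p(p-1)\sum_i\delta_iw_i^{p-2}\eta_i^2\ge0.
\]
If $b=0$, then $w_i\eta_i=0$ for all $i$, so $w\cdot\eta=0$ and $a>0$. Thus $b$ is bounded away from zero on the compact set $S\cap\{a\le0\}$, and we can fix $K>0$ such that $a+Kb>0$ on $S$. By compactness and homogeneity there is $\kappa_0>0$ such that, for all matrices $B$ close enough to $D$,
\begin{equation}\label{eq:P}
\eta\cdot P''(w)B\eta\ge\kappa_0|w|^{p-2}|\eta|^2\qquad(w,\eta\in\R^N).
\end{equation}

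{\bfseries Step 2.} Condition \AS\ persists, with another constant, if a row of $Q$ is multiplied by a positive number or if a positive multiple of an earlier row is added to it. For $i=2,\dots,N$ in turn, add a large multiple of row $i-1$ to row $i$. This makes all entries on and below the diagonal positive.

The matrix $B=QDQ^{-1}$ is lower triangular with diagonal $D$. Multiplying row $i$ of $Q$ by $\eps^i$ for every $i$ multiplies the entry $B_{ij}$ by $\eps^{i-j}$. For small $\eps>0$ the new $B$ is as close to $D$ as we wish. So we may assume that $Q$ has nonnegative entries and that \eqref{eq:P} holds for $B=QDQ^{-1}$.

{\bfseries Step 3.} Put $H(y)=P(Qy)$. Then $\xi\cdot H''(y)D\xi=Q\xi\cdot P''(Qy)BQ\xi$. Since $Q$ is invertible, \eqref{eq:H1} follows from \eqref{eq:P} and $P(w)\ge|w|^p$. If $y\ge0$, then $Qy\ge0$ and hence $\nabla P(Qy)\ge0$. Now $\nabla H(y)=Q^{\mathsf T}\nabla P(Qy)$ and $\nabla H(y)\cdot\rc(y)=\nabla P(Qy)\cdot Q\rc(y)$, so \AS\ gives \eqref{eq:H2}.
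\end{proof}

\begin{lemma}\label{lem:apriori}
There is a constant $C$, independent of $\sigma\in[0,1]$, such that every solution $(c,v)\in\E$ of \eqref{eq:sigma} satisfies
\[
\|c(t)\|_\Om+\|v(t)\|_{L^p(\Si)}\le C\qquad(0\le t\le T).
\]
\end{lemma}

\begin{proof}
We write $\|\cdot\|_q$ for the norm of $L^q(\Si)$. By Lemma~\ref{lem:pos} we have $c,v\ge0$, so that $-kv_i\le R_i(c_i,v_i)\le kc_i$.

Test the surface equations with $\nabla H(v)$. This is permitted: by (F1) and (F2), $\nabla H(v)$ lies in $L^\infty(0,T;L^2(\Si))$, and it lies in $H^1(\Si)$ for almost all $t$ because $v(t)\in H^2(\Si)\subset L^\infty(\Si)$. Apply \eqref{eq:H1} with $\xi=\pa_sv$ and $\xi=\pa_3v$, and apply \eqref{eq:H2} to the sorption and reaction terms. With $f=1+|v|+|c|$ on $\Si$ we get
\[
\frac d{dt}\int_\Si H(v)+\kappa\int_\Si|v|^{p-2}|\nabla_\Si v|^2\le C\int_\Si f|v|^{p-1}.
\]
Let $z=|v|^{p/2}$. The second term on the left is at least $4\kappa p^{-2}\|\nabla_\Si z\|_2^2$. H\"older's inequality with $\frac12+\frac{p-2}{2p}+\frac1p=1$ and the embedding $H^1(\Si)\hookrightarrow L^p(\Si)$ give
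\[
\int_\Si f|v|^{p/2-1}z\le\|f\|_2\|v\|_p^{p/2-1}\|z\|_p\le C\|f\|_2\|v\|_p^{p/2-1}\big(\|\nabla_\Si z\|_2+\|v\|_p^{p/2}\big).
\]
Young's inequality absorbs the gradient and leaves
\[
\frac d{dt}\int_\Si H(v)\le C\|v\|_p^{p-2}\big(1+\|v\|_p^2+\|c\|_\Si^2\big).
\]
The absolutely continuous function $Y=\big(1+\int_\Si H(v)\big)^{2/p}$ is comparable to $1+\|v\|_p^2$. It therefore satisfies
\[
Y'\le C\big(Y+\|c\|_\Si^2\big).
\]
In the bulk, \eqref{eq:energy} with $\phi=c_i$ and $\|v\|_2^2\le CY$ give
\[
\frac12\frac d{dt}\|c\|_\Om^2+\min_id_i\,\|\nabla c\|_\Om^2\le C\big(\|g\|_{\Gin}^2+Y+\|c\|_{\pa\Om}^2\big).
\]
Add the last two inequalities and absorb the boundary norms of $c$ by \eqref{eq:trace}. The result is
\[
\frac d{dt}\big(Y+\tfrac12\|c\|_\Om^2\big)\le C\big(Y+\tfrac12\|c\|_\Om^2\big)+C\|g\|_{\Gin}^2.
\]
Since $v_0\in H^1(\Si)\subset L^p(\Si)$, the initial value is bounded uniformly in $\sigma$. Gronwall's lemma completes the proof.
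\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bfseries Step 1.} Since $R_i$ is Lipschitz continuous and vanishes at the origin, \eqref{eq:G} shows that
\begin{equation}\label{eq:R}
\|R_i(a,b)\|_{\G(\Si)}\le C\big(\|a\|_{\G(\Si)}+\|b\|_{\G(\Si)}\big).
\end{equation}
The map $R_i:\G(\Si)^2\to\G(\Si)$ is also continuous. Indeed, let $z_n\to z$ in $\G(\Si)^2$. Every subsequence has a further subsequence that converges almost everywhere. Along it, the integrands in \eqref{eq:G} for $R_i(z_n)-R_i(z)$ tend to $0$ almost everywhere. They are bounded by a constant times the sum of the integrands for $z_n$ and for $z$, and these majorants converge in $L^1$. So the generalized dominated convergence theorem applies.

Moreover, by \eqref{eq:lip} and H\"older's inequality, $\rc$ maps $L^{2\gamma}(\Si_T)^N$ continuously into $L^2(\Si_T)^N$ and is bounded on bounded sets.

{\bfseries Step 2.} Given $X=(c,v)\in\E$, evaluate the right-hand sides of \eqref{eq:sigma} at $X$ with $\sigma=1$. Let $\Phi(X)\in\E$ be the solution of the resulting linear problems, which exists by Proposition~\ref{prop:lin}, Lemma~\ref{lem:cpt} and Step~1. Then $X=\sigma\Phi(X)$ holds precisely when $X$ solves \eqref{eq:sigma}.

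If $X_n\rightharpoonup X$ in $\E$, the right-hand sides converge strongly by Lemma~\ref{lem:cpt} and Step~1, so $\Phi(X_n)\to\Phi(X)$. As $\E$ is a Hilbert space, $\Phi$ is continuous and compact.

{\bfseries Step 3.} Let $X=\sigma\Phi(X)$ with $\sigma\in[0,1]$, and write $\|X\|_0=\|c\|_{\Om_T}+\|v\|_{\Si_T}$. Since $p\ge2\gamma$, Lemma~\ref{lem:apriori} bounds both $\|X\|_0$ and $\|\rc(v)\|_{\Si_T}$. Proposition~\ref{prop:lin} and \eqref{eq:R} therefore give
\[
\|X\|_\E\le C\big(1+\|\cK X\|\big),
\]
where $\cK$ acts on each species and $C$ is independent of $X$ and $\sigma$.

For every $\eps>0$ we have Ehrling's inequality $\|\cK X\|\le\eps\|X\|_\E+C_\eps\|X\|_0$ on $\E$. Otherwise there would be unit vectors $X_n$ with $\|\cK X_n\|>\eps+n\|X_n\|_0$. They would satisfy $\|X_n\|_0\to0$ and hence tend to $0$ weakly in $\E$, contradicting the compactness of $\cK$. Choosing $\eps$ small, we obtain a bound for $\|X\|_\E$ that is independent of $X$ and $\sigma$.

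By (F5), $\Phi$ has a fixed point. It is nonnegative by Lemma~\ref{lem:pos}, so it solves \eqref{eq:cat}. It is the only solution by Lemma~\ref{lem:uni}.
\end{proof}

\begin{remark}[The examples revisited]
Henry's law satisfies \Asorp. For every $L>0$, so does the truncated Langmuir law
\[
k^{\rm ad}\min\{c_i^+,L\}\,(1-v_i^+/v_\infty)^+-k^{\rm de}v_i,
\]
and no smoothing of the cut-offs is required. The reaction \eqref{eq:example} satisfies \AN\ and \AP\ with $\gamma=2$. It satisfies \AS\ with the matrix $Q$ whose rows are $(1,0,0)$, $(0,1,0)$ and $(1,0,1)$. For this reaction the whole proof runs with $p=4$.
\end{remark}

\end{document}
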